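\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{{\rm cf}}
\newcommand{\lev}{{\rm lev}}
\newcommand{\suc}{{\rm suc}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\qedref}[1]{$\square_{\ref{#1}}$}

\title{Pseudocompact Spaces and $\omega$-J\'onsson Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that every crowded pseudocompact space is $\cc$-resolvable, and is even the union of $\cc$ pairwise disjoint dense Baire subspaces. The proof rests on a coloring theorem for trees, for which we construct an $\omega$-J\'onsson function on the Baire space of an arbitrary weight.
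\end{abstract}

\maketitle

\section{Introduction}

The real line splits into $\cc=2^{\aleph_0}$ dense sets. On the other hand, Hewitt \cite{hewitt} found spaces without isolated points in which any two dense sets meet. Compactness rules out such behavior, and a central topic in the area is how much compactness is really needed.

\begin{definition}
\label{defres} Resolvability and feeble compactness. \newline
Let $X$ be a nonempty Hausdorff space.
\begin{enumerate}
\item [$(\aleph)$] $X$ is crowded iff it has no isolated points.
\item [$(\beth)$] $X$ is $\mu$-resolvable iff it has $\mu$ pairwise disjoint dense subsets.
\item [$(\gimel)$] $X$ is feebly compact iff every locally finite family of open subsets of $X$ is finite.
\item [$(\daleth)$] $X$ is $\pi$-regular iff every nonempty open set contains the closure of a nonempty open set.
\end{enumerate}
\end{definition}

The pseudocompact spaces are the feebly compact Tychonoff spaces. Their resolvability was asked about by Comfort and Garc\'ia-Ferreira \cite{cg}, and Pavlov \cite{pavlov} extended the question to regular feebly compact spaces. For the smaller class of crowded regular countably compact spaces, Pytkeev \cite{pytkeev} obtained $\aleph_1$ dense sets, and Juh\'asz, Soukup and Szentmikl\'ossy asked for $\cc$ of them in \cite[Problem 3.7]{jss07}. We deal with the strong form of these questions: \emph{is every crowded pseudocompact space $\cc$-resolvable?}

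Van Mill \cite{vanmill} gave a positive answer for ccc spaces. Ortiz-Castillo and Tomita \cite{ot} obtained two dense sets when the cellularity is at most $\cc$. The closest result to ours is that of Juh\'asz, Soukup and Szentmikl\'ossy \cite{jss18}. Let $\mathbb{B}(\lambda)$ be the space ${}^\omega\lambda$, where $\lambda$ is discrete. Let $\Phi(\lambda,\mu)$ say that $\mathbb{B}(\lambda)$ has a coloring with $\mu$ colors, all of which appear on every copy of the Cantor set. They proved that a crowded $\pi$-regular feebly compact space is $\mu$-resolvable, provided that $\Phi(\lambda,\mu)$ holds whenever the space has $\lambda$ disjoint open sets. This gives $\cc$-resolvability if the cellularity is below $\cc^{+\omega}$, or below $\cc^{+\omega_1}$ when CH fails. It covers all spaces if $\square_\nu$ and $\nu^{\aleph_0}=\nu^+$ hold at every singular $\nu$ of countable cofinality. A counterexample built from large cardinals was not excluded, and Lipin \cite{lipin} lists even the case of two dense sets as open in ZFC.

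We show that no additional hypothesis is needed, and that the dense sets can be taken to be nowhere meager.

\begin{theorem}
\label{main} The main theorem. \newline
Every crowded $\pi$-regular feebly compact space can be partitioned into $\cc$ dense Baire subspaces. \newline
In particular, every crowded pseudocompact space is $\cc$-resolvable.
\end{theorem}

The unit interval shows that the number $\cc$ is optimal. Assuming that the open sets are large does not help. Indeed, if $2^{\cc}=2^{\cc^+}$ then some pseudocompact space whose nonempty open sets all have size $\cc^+$ is not $\cc^+$-resolvable, by \cite{lipin}.

Our approach comes from the work of Garti and Hayut on Magidor cardinals \cite{gh}. They look for colorings of the bounded countable subsets of a cardinal which omit no color on any set of full size. Their main device is to partition the ordinals of countable cofinality, and to color a countable set by the piece which contains its supremum. They also use a coding lemma, by which every infinite set has subsets coding all the reals. The first device works when the pieces are stationary below every ordinal of some fixed cofinality. This is their quilshon principle, which they derive from partial squares and which fails at suitable large cardinals. By contrast, once unbounded countable sets are allowed, the desired coloring exists in ZFC. It is the $\omega$-J\'onsson function of Erd\H{o}s and Hajnal \cite{eh}.

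The same contrast appears in our problem. A Cantor set is a small part of $\mathbb{B}(\lambda)$, and squares were used in order to handle all such small parts at once. But resolvability is a local property. Hence we may pass to an open set which carries a tree of open sets, such that every smaller open set meets a subtree of the full height $\kappa$ and the full size $\lambda$. If $\lambda=\kappa\geq\cc$, we color a branch by the supremum of its levels. Stationarity is needed only at $\kappa$, so Solovay's partition theorem replaces the quilshon. If $\lambda=\kappa<\cc$, the argument of the coding lemma applies. If $\lambda>\kappa$, we need a coding lemma for copies of $\mathbb{B}(\nu)$ inside $\mathbb{B}(\nu)$. There may be more such copies than points, so an enumeration is of no use. We prove this lemma by an infinite descent of ordinals, and it is the main new step.

Some further debts should be recorded. The descent is inspired by the proof of the Erd\H{o}s--Hajnal theorem given by Galvin and Prikry \cite{gp}, and by Mansfield's argument about well-orderings of perfect sets \cite{mansfield}. The rank argument in Claim \ref{largefans} is of the kind used for Namba forcing, see Rubin and Shelah \cite{rs}. The tree of open sets, and the use of feeble compactness to find a point at the end of a branch, are taken from \cite{jss18}.

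Our notation is mostly standard. For a regular uncountable $\kappa$ we let $S^\kappa_\omega=\{\delta<\kappa:\cf(\delta)=\omega\}$. Solovay's theorem implies that this set can be partitioned into $\kappa$ stationary sets. A tree is a partial order in which the predecessors of each node $t$ are well-ordered, and their order type is the level $\lev(t)$. We write $u\conc t$ for the finite sequence $u$ followed by the entry $t$. A space is Baire iff every countable intersection of dense open sets is dense.

\section{Combinatorial properties of $\omega$-branches}

Two coding lemmas come first. Call a function $e:{}^\omega I\rightarrow{}^\omega J$ an \emph{embedding} iff it is one-to-one and, for every $k\in\omega$,
$$
y\rest k=y'\rest k\quad\Rightarrow\quad e(y)\rest k=e(y')\rest k.
$$
The first lemma is Bernstein's classical argument, which also underlies the coding reals lemma of \cite{gh}.

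\begin{lemma}
\label{smallcoding} Coding by enumeration. \newline
If $|J|\leq\cc$, then there is $r:{}^\omega J\rightarrow\cc$ such that $r\circ e$ is onto $\cc$ for every embedding $e:{}^\omega 2\rightarrow{}^\omega J$.
\end{lemma}

\par\noindent\emph{Proof}. \newline
An embedding is determined by a function from ${}^{<\omega}2$ into ${}^{<\omega}J$, so there are at most $\cc$ embeddings. List all pairs $(e,\xi)$, where $e$ is an embedding and $\xi<\cc$, in order type at most $\cc$. The range of each $e$ has size $\cc$. Hence at the stage of $(e,\xi)$ we can pick a point in this range which was not picked before, and give it the value $\xi$. Points which are never picked get the value $0$.

\hfill \qedref{smallcoding}

The second lemma needs no assumption on cardinal arithmetic.

\begin{lemma}
\label{bigcoding} Coding without enumeration. \newline
Let $\nu$ be an infinite cardinal and $Z={}^\omega\nu$. \newline
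There is $r:Z\rightarrow Z$ such that $r\circ e$ is onto $Z$ for every embedding $e:Z\rightarrow Z$.
\end{lemma}

\par\noindent\emph{Proof}. \newline
Assume that there is no such function. For $g,y\in Z$ let
$$
g*y=\langle g(0),y(0),g(1),y(1),\ldots\rangle.
$$
By induction on $n\in\omega$ we choose a one-to-one function $w_n$ from $Z$ into the ordinals, an embedding $e_n:Z\rightarrow Z$ and a point $g_n\in Z$.

Let $w_0$ be any one-to-one function from $Z$ into the ordinals. Given $w_n$, let $r_n(y)$ be the unique $g\in Z$ for which $w_n(g*y)$ is minimal. By our assumption, applied to $r_n$, there are an embedding $e_n$ and a point $g_n$ such that $r_n(e_n(y))\neq g_n$ for every $y\in Z$. Set
$$
w_{n+1}(y)=\min\{w_n(g*e_n(y)):g\in Z\}.
$$
The sets $\{g*e_n(y):g\in Z\}$ are disjoint for distinct points $y$, so $w_{n+1}$ is one-to-one. Let $F_n(y)=g_n*e_n(y)$. Since the minimum is never attained at $g_n$, we have
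\begin{equation}
\label{descent}
w_{n+1}(y)<w_n(F_n(y))\quad\text{for every } y\in Z.
\end{equation}

If $y$ and $y'$ agree on their first $k$ entries, then $F_n(y)$ and $F_n(y')$ agree on their first $2k+1$ entries, and in particular on their first $k+1$ entries. It follows that for $k>0$ the sequence
$$
s_{n,k}=(F_n\circ F_{n+1}\circ\cdots\circ F_{n+k-1})(y)\rest k
$$
does not depend on $y$. Substituting $F_{n+k}(y)$ for $y$, we see that $s_{n,k}\subseteq s_{n,k+1}$. Let $y_n=\bigcup_k s_{n,k}\in Z$.

For every $k>0$ and every $y$, the point $y_{n+1}$ agrees with $(F_{n+1}\circ\cdots\circ F_{n+k})(y)$ on the first $k$ entries. Hence $F_n(y_{n+1})$ extends $s_{n,k+1}$. This shows that $F_n(y_{n+1})=y_n$. Now (\ref{descent}) gives $w_{n+1}(y_{n+1})<w_n(y_n)$ for every $n\in\omega$, which is impossible.

\hfill \qedref{bigcoding}

In topological terms, we have obtained a version of $\Phi$ in which the Cantor set is replaced by the whole space.

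\begin{corollary}
\label{bernstein} Bernstein sets of full weight. \newline
For every infinite $\nu$, the space $\mathbb{B}(\nu)$ can be partitioned into $\nu^{\aleph_0}$ sets, each of which meets every homeomorphic copy of $\mathbb{B}(\nu)$ inside $\mathbb{B}(\nu)$.
\end{corollary}

\par\noindent\emph{Proof}. \newline
Take the fibers of the function $r$ from Lemma \ref{bigcoding}. It suffices to show that the range of a continuous one-to-one $f:Z\rightarrow Z$ contains the range of an embedding. Let $d(\emptyset)=\emptyset$. By continuity, choose a finite sequence $d(s\conc i)\supseteq d(s)\conc i$ such that $f(z)\rest(|s|+1)$ is the same for all $z\supseteq d(s\conc i)$. Then $y\mapsto f(\bigcup_k d(y\rest k))$ is an embedding.

\hfill \qedref{bernstein}

We turn to trees. For the rest of this section $\kappa$ is an infinite regular cardinal, and $T$ is a tree of height $\kappa$ and size $\lambda$. Thus $\lambda\geq\kappa$. Let $D$ be the set of ordinals $\delta\leq\kappa$ of cofinality $\omega$. So $D=\{\omega\}$ if $\kappa=\omega$, and $D=S^\kappa_\omega$ otherwise. For each $\delta\in D$ we fix an increasing sequence $\langle\delta_n:n\in\omega\rangle$ cofinal in $\delta$.

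\begin{definition}
\label{defrich} Rich families.
\begin{enumerate}
\item [$(\aleph)$] An $\omega$-branch is a downward closed chain $b\subseteq T$ with $\otp(b)\in D$. Its node of level $\gamma$ is denoted by $b(\gamma)$.
\item [$(\beth)$] A set $P\subseteq T$ is extendable iff for every $t\in P$ and every $\gamma\in(\lev(t),\kappa)$, some node of level $\gamma$ above $t$ belongs to $P$.
\item [$(\gimel)$] A set $P\subseteq T$ is wide iff it is extendable, $|P|=\lambda$, and each member of $P$ shares its level with another member of $P$.
\item [$(\daleth)$] Let $Q$ be a nonempty set of finite strictly increasing sequences of nodes, closed under initial segments. We call $Q$ rich iff the set $\suc(u)=\{t:u\conc t\in Q\}$ is wide for every $u\in Q$.
\end{enumerate}
A path through $Q$ is a sequence $\langle t_n:n\in\omega\rangle$ all of whose finite initial segments are in $Q$. It generates the $\omega$-branch $\{t:\exists n\ (t\leq t_n)\}$.
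\end{definition}

Wide sets will be obtained in the following way.

\begin{remark}
\label{widetail}
Suppose that $S\subseteq T$ is extendable, has size $\lambda$, and has two nodes of level $\gamma_0$. Then $P=\{t\in S:\lev(t)\geq\gamma\}$ is wide for every $\gamma\in[\gamma_0,\kappa)$. Indeed, the number $n(\beta)$ of nodes of $S$ on level $\beta$ does not decrease with $\beta$. So $P$ has at least two nodes on each of its levels, and $|S\setminus P|\leq\kappa\cdot n(\gamma)\leq|P|$.
\end{remark}

We wish to color the $\omega$-branches so that the paths through any rich family receive all the colors. The coding lemmas will be applied through the next notion.

\begin{definition}
\label{deffan} Fans. \newline
Let $Q$ be rich, $\delta\in D$ and $\nu\geq 2$. A $\nu$-fan at $\delta$ in $Q$ is a system $\langle u_s:s\in{}^{<\omega}\nu\rangle$ of members of $Q$ such that for every $s$ and all distinct $i,j<\nu$:
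\begin{enumerate}
\item [$(\aleph)$] $u_{s\conc i}$ properly extends $u_s$.
\item [$(\beth)$] The level of the last node of $u_{s\conc i}$ lies in $[\delta_{|s|},\delta)$.
\item [$(\gimel)$] The last nodes of $u_{s\conc i}$ and $u_{s\conc j}$ are incomparable.
\end{enumerate}
\end{definition}

Given such a fan and $y\in{}^\omega\nu$, let $b_y$ be the $\omega$-branch generated by the path $\bigcup_n u_{y\rest n}$. We call these the branches of the fan. By $(\beth)$ we have $\otp(b_y)=\delta$, and $b_y(\delta_n)$ depends only on $y\rest(n+1)$. By $(\gimel)$, distinct points $y$ give distinct branches. A branch $b$ of type $\delta$ is determined by the nodes $b(\delta_n)$. Consequently,
\begin{equation}
\label{fanemb}
y\mapsto\langle b_y(\delta_n):n\in\omega\rangle\quad\text{is an embedding of } {}^\omega\nu \text{ into } {}^\omega T.
\end{equation}

\begin{claim}
\label{binaryfans} Binary fans. \newline
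Let $Q$ be rich. If $\kappa=\omega$, then $Q$ contains a $2$-fan at $\omega$. If $\kappa>\omega$, then there is a club $E\subseteq\kappa$ such that $Q$ contains a $2$-fan at every $\delta\in E\cap D$.
\end{claim}

\par\noindent\emph{Proof}. \newline
For $u\in Q$ and $\alpha<\kappa$ choose distinct nodes $t^0(u,\alpha),t^1(u,\alpha)\in\suc(u)$ on a common level $\gamma(u,\alpha)\geq\alpha$. For $\sigma\in{}^{<\omega}(\kappa\times 2)$ define $v_\sigma\in Q$ by $v_\emptyset=\emptyset$ and $v_{\sigma\conc(\alpha,i)}=v_\sigma\conc t^i(v_\sigma,\alpha)$.

Call $\delta$ closed iff $\gamma(v_\sigma,\alpha)<\delta$ whenever $\sigma\in{}^{<\omega}(\delta\times 2)$ and $\alpha<\delta$. If $\kappa=\omega$ then $\omega$ is closed, and otherwise the closed ordinals contain a club of $\kappa$. Let $\delta\in D$ be closed. For $s\in{}^{<\omega}2$ put $u_s=v_\sigma$, where $\sigma=\langle(\delta_n,s(n)):n<|s|\rangle$. This is a $2$-fan at $\delta$.

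\hfill \qedref{binaryfans}

When $T$ is large, a binary fan is too small for Lemma \ref{bigcoding}. We need a fan whose splitting is as large as the part of the tree in which it lives, and this part must be chosen before $Q$ is known.

\begin{claim}
\label{largefans} Large fans. \newline
Assume $\lambda>\kappa$. There are infinite cardinals $\nu_\delta\leq\lambda$ and sets $T^\delta\subseteq T$, for $\delta\in D$, such that:
\begin{enumerate}
\item [$(a)$] $|T^\delta|\leq\nu_\delta$.
\item [$(b)$] For every rich $Q$ and every $\xi<\lambda$ there is $\delta\in D$ such that $\xi<\nu_\delta$ and $Q$ contains a $\nu_\delta$-fan at $\delta$, all of whose branches are subsets of $T^\delta$.
\end{enumerate}
\end{claim}

\par\noindent\emph{Proof}. \newline
We choose cardinals $\lambda_\alpha\leq\lambda$ for $\alpha<\kappa$, such that $\cf(\lambda_\alpha)>\kappa$ and $\sup_\alpha\lambda_\alpha=\lambda$. If $\cf(\lambda)>\kappa$, let $\lambda_\alpha=\lambda$ for every $\alpha$. Otherwise $\lambda$ is singular, and we list a cofinal set of successor cardinals from the interval $(\kappa,\lambda)$. Repetitions are allowed, and the list need not be monotone.

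Enumerate $T$ in order type $\lambda$, and let $T_\alpha$ be the downward closure of the first $\lambda_\alpha$ nodes. Then $|T_\alpha|=\lambda_\alpha$. For $\beta\leq\kappa$ and $\delta\in D$ define
$$
T^\beta=\Big\{t\in\bigcup_{\alpha<\beta}T_\alpha:\lev(t)<\beta\Big\},\qquad \nu_\delta=\sup_{\alpha<\delta}\lambda_\alpha.
$$
The sets $T^\beta$ are downward closed, they increase with $\beta$, and $T=\bigcup_{\beta<\kappa}T^\beta$. Part $(a)$ holds since $|\delta|\leq\kappa<\nu_\delta$.

Fix a rich family $Q$ and an ordinal $\xi<\lambda$. We shall use the following fact.
\begin{enumerate}
\item [$(*)$] For every $u\in Q$ and $\alpha<\kappa$ there are $\gamma,\beta$ with $\alpha\leq\gamma<\beta<\kappa$, and a set $P\subseteq\suc(u)\cap T^\beta$ of $\lambda_\alpha$ nodes of level $\gamma$.
\end{enumerate}
Indeed, $|\suc(u)|\geq\lambda_\alpha$ and $\cf(\lambda_\alpha)>\kappa$, so $\lambda_\alpha$ members of $\suc(u)$ lie on one level $\gamma$. Since $\suc(u)$ is extendable, we may take $\gamma\geq\alpha$. Using the cofinality of $\lambda_\alpha$ again, $\lambda_\alpha$ of these nodes belong to a single $T^\beta$ with $\beta<\kappa$.

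Suppose $\delta\in D$, $\alpha<\delta$ and $R\subseteq Q$. Say that $u$ is \emph{$(\delta,\alpha)$-large in $R$} iff for some $\gamma\in[\alpha,\delta)$ there are at least $\lambda_\alpha$ nodes $t\in T^\delta$ of level $\gamma$ such that $u\conc t\in R$. Let $R^\delta_0=Q$, let
$$
R^\delta_{\zeta+1}=\{u\in R^\delta_\zeta: u \text{ is $(\delta,\alpha)$-large in $R^\delta_\zeta$ for every }\alpha<\delta\},
$$
and take intersections at limit stages. Let $R^\delta$ be the final value of this decreasing sequence. Every $u\in R^\delta$ is $(\delta,\alpha)$-large in $R^\delta$ for every $\alpha<\delta$. Finally, let $D'=\{\delta\in D:\xi<\nu_\delta\}$, which is a nonempty end segment of $D$.

\medskip
\noindent\emph{Step 1: $R^\delta\neq\emptyset$ for some $\delta\in D'$.}

If $\kappa=\omega$, then $R^\omega=Q$ by $(*)$. So let $\kappa>\omega$, and assume that $R^\delta=\emptyset$ for every $\delta\in D'$. For $\delta\in D'$ and $u\in Q$ let $\rho_\delta(u)$ be the ordinal $\zeta$ such that $u\in R^\delta_\zeta\setminus R^\delta_{\zeta+1}$. Choose $\alpha_\delta(u)<\delta$ such that $u$ is not $(\delta,\alpha_\delta(u))$-large in $R^\delta_{\rho_\delta(u)}$.

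Fix $u\in Q$ and $\alpha<\kappa$ for a moment, and let $\gamma$, $\beta=\beta(u,\alpha)$ and $P$ be given by $(*)$. Suppose that $\delta\in D'$, $\delta\geq\beta$ and $\alpha_\delta(u)=\alpha$. Then $\gamma\in[\alpha,\delta)$ and $P\subseteq T^\delta$. By the choice of $\alpha_\delta(u)$, the set
$$
\{t\in P:\rho_\delta(u\conc t)\geq\rho_\delta(u)\}
$$
has size less than $\lambda_\alpha$. There are at most $\kappa$ such ordinals $\delta$, and $\cf(\lambda_\alpha)>\kappa$. Hence some node $t(u,\alpha)\in P$ lies outside all these sets. Thus for every $\delta\in D'$,
\begin{equation}
\label{rankdrop}
\delta\geq\beta(u,\alpha)\ \text{ and }\ \alpha_\delta(u)=\alpha\quad\Rightarrow\quad\rho_\delta(u\conc t(u,\alpha))<\rho_\delta(u).
\end{equation}

For $\sigma\in{}^{<\omega}\kappa$ define $v_\sigma\in Q$ by $v_\emptyset=\emptyset$ and $v_{\sigma\conc\alpha}=v_\sigma\conc t(v_\sigma,\alpha)$. Since $D'$ is stationary, there is $\delta\in D'$ such that $\beta(v_\sigma,\alpha)<\delta$ whenever $\sigma\in{}^{<\omega}\delta$ and $\alpha<\delta$. Let $\sigma_0=\emptyset$ and $\sigma_{n+1}=\sigma_n\conc\alpha_\delta(v_{\sigma_n})$. Each $\sigma_n$ belongs to ${}^{<\omega}\delta$. By (\ref{rankdrop}) the ordinals $\rho_\delta(v_{\sigma_n})$ are strictly decreasing, a contradiction.

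\medskip
\noindent\emph{Step 2: constructing the fan.}

Fix $\delta\in D'$ with $R^\delta\neq\emptyset$, and write $\nu=\nu_\delta$. Let $R$ be the set of nonempty members of $R^\delta$ whose last node is in $T^\delta$. By largeness $R\neq\emptyset$, and each member of $R$ has extensions in $R$ which reach arbitrarily high levels below $\delta$.

For $u\in R$ and $m\in\omega$, let $N_m(u)$ be the set of nodes of level $\delta_m$ which are less than or equal to the last node of some proper extension of $u$ in $R$. Given $\alpha<\delta$, there are $\lambda_\alpha$ one-step extensions of $u$ in $R$ which end on a common level $\gamma<\delta$. Extending each of them further, we get $|N_m(u)|\geq\lambda_\alpha$ whenever $\delta_m\geq\gamma$. Therefore $\sup_{m\geq n}|N_m(u)|\geq\nu$ for every $n\in\omega$.

If $\cf(\nu)>\omega$, let $\mu_k=\nu$ for every $k\in\omega$. Otherwise let $\langle\mu_k:k\in\omega\rangle$ be infinite cardinals below $\nu$ with supremum $\nu$ (recall that $\nu>\kappa$). In both cases, for all $u\in R$ and $n,k\in\omega$ there is $m\geq n$ with $|N_m(u)|\geq\mu_k$. So $u$ has $\mu_k$ proper extensions in $R$ whose last nodes are pairwise incomparable and of level at least $\delta_n$.

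We can replace $\mu_k$ by $\nu$ in the last sentence. To see this, let $u^0=u$. Given $u^k$, take $\mu_k$ such extensions of $u^k$, call one of them $u^{k+1}$, and keep the others. The last node of a sequence kept at stage $k$ is incomparable with the last node of $u^{k+1}$. Hence it is incomparable with the last node of every sequence kept later. Altogether we keep $\nu$ sequences, as required.

Now pick any $u_\emptyset\in R$. Given $u_s\in R$, apply the previous paragraph to $u=u_s$ and $n=|s|$, and list the resulting extensions as $\langle u_{s\conc i}:i<\nu\rangle$. This is a $\nu$-fan at $\delta$. Its branches are subsets of $T^\delta$, since $T^\delta$ is downward closed.

\hfill \qedref{largefans}

All the ingredients of the coloring are now in place.

\begin{theorem}
\label{treecoloring} Coloring $\omega$-branches. \newline
Let $T$ be a tree of infinite regular height $\kappa$ and of size $\lambda$, and let $\theta=\max\{\lambda,\cc\}$. There is a function $c$ from the $\omega$-branches of $T$ into $\theta$ with the following property. For every rich $Q$ and every $\xi<\theta$, some path through $Q$ generates an $\omega$-branch $b$ with $c(b)=\xi$.
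\end{theorem}

\par\noindent\emph{Proof}. \newline
We distinguish three cases.

\emph{Case 1: $\lambda=\kappa\geq\cc$.} Here $\theta=\kappa$ is uncountable. Partition $S^\kappa_\omega$ into stationary sets $\langle S_\xi:\xi<\kappa\rangle$, and let $c(b)=\xi$ iff $\otp(b)\in S_\xi$. Given $Q$ and $\xi$, Claim \ref{binaryfans} provides a fan in $Q$ at some $\delta\in S_\xi$. Any branch of this fan has color $\xi$.

\emph{Case 2: $\lambda=\kappa<\cc$.} Here $\theta=\cc$. Let $r:{}^\omega T\rightarrow\cc$ be given by Lemma \ref{smallcoding}. For an $\omega$-branch $b$ of type $\delta$ let $c(b)=r(\langle b(\delta_n):n\in\omega\rangle)$. Every rich family contains a $2$-fan by Claim \ref{binaryfans}. By (\ref{fanemb}), the branches of this fan receive all the colors.

\emph{Case 3: $\lambda>\kappa$.} Take $\nu_\delta$ and $T^\delta$ from Claim \ref{largefans}, and fix one-to-one maps $\pi_\delta:T^\delta\rightarrow\nu_\delta$. Let $\theta_\delta=\max\{\nu_\delta,\cc\}$, so $\theta_\delta\leq\nu_\delta^{\aleph_0}$. Compose the function of Lemma \ref{bigcoding} with a map onto $\theta_\delta$. We obtain $r_\delta:{}^\omega\nu_\delta\rightarrow\theta_\delta$ such that $r_\delta\circ e$ is onto $\theta_\delta$ for every embedding $e$ of ${}^\omega\nu_\delta$ into itself. For an $\omega$-branch $b$ of type $\delta$ let
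$$
c(b)=r_\delta(\langle\pi_\delta(b(\delta_n)):n\in\omega\rangle)
$$
if $b\subseteq T^\delta$, and let $c(b)=0$ otherwise.

Suppose that $Q$ is rich and $\xi<\theta$, so $\xi<\lambda$ or $\xi<\cc$. In either case Claim \ref{largefans} gives $\delta\in D$ with $\xi<\theta_\delta$, and a $\nu_\delta$-fan at $\delta$ in $Q$ whose branches $b_y$ lie in $T^\delta$. By (\ref{fanemb}), the map $y\mapsto\langle\pi_\delta(b_y(\delta_n)):n\in\omega\rangle$ is an embedding of ${}^\omega\nu_\delta$ into itself. Hence $c(b_y)=\xi$ for some $y$.

\hfill \qedref{treecoloring}

\section{Homogeneous matrices and pseudocompact spaces}

In order to apply Theorem \ref{treecoloring} we need a tree of open sets which keeps its height and its size when we pass to a smaller open set. Closures and interiors below are taken in the given space $X$.

\begin{definition}
\label{defmatrix} Homogeneous matrices. \newline
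Let $U\subseteq X$ be a nonempty open set and let $\kappa$ be an infinite regular cardinal. A matrix on $U$ is a sequence $\langle\mathcal{A}_\alpha:\alpha<\kappa\rangle$ such that:
\begin{enumerate}
\item [$(\aleph)$] $\mathcal{A}_\alpha$ is a family of pairwise disjoint nonempty open subsets of $U$, whose union is dense in $U$.
\item [$(\beth)$] If $\alpha<\beta$, then each member of $\mathcal{A}_\beta$ is contained in a member of $\mathcal{A}_\alpha$.
\item [$(\gimel)$] Every nonempty open $W\subseteq U$ meets two members of some $\mathcal{A}_\alpha$.
\end{enumerate}
The tree $T$ of the matrix consists of the pairs $t=(\alpha,A)$ with $A\in\mathcal{A}_\alpha$, and we write $A_t=A$. The order is given by $(\alpha,A)<(\beta,B)$ iff $\alpha<\beta$ and $B\subseteq A$. Let $T[W]=\{t\in T:A_t\cap W\neq\emptyset\}$. The matrix is homogeneous iff $|T[W]|=|T|$ for every nonempty open $W\subseteq U$.
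\end{definition}

The level of $(\alpha,A)$ is $\alpha$, so $T$ has height $\kappa$. Each $T[W]$ is extendable. Indeed, if $t\in T[W]$ and $\beta>\lev(t)$, then some member of $\mathcal{A}_\beta$ meets $A_t\cap W$, and this member is contained in $A_t$.

\begin{claim}
\label{matrixexists} Existence of matrices. \newline
Let $X$ be crowded and $\pi$-regular. Every nonempty open $O\subseteq X$ contains a nonempty open set which carries a homogeneous matrix.
\end{claim}

\par\noindent\emph{Proof}. \newline
We start with the tree of \cite{jss18}. For every nonempty open $A$, fix a maximal family $\mathcal{S}(A)$ of pairwise disjoint nonempty open sets whose closures lie in $A$. Since $X$ is crowded and $\pi$-regular, we may assume that $|\mathcal{S}(A)|\geq 2$. By maximality, $\bigcup\mathcal{S}(A)$ is dense in $A$.

Let $\mathcal{B}_0=\{O\}$ and $\mathcal{B}_{\beta+1}=\bigcup\{\mathcal{S}(B):B\in\mathcal{B}_\beta\}$. For a limit ordinal $\gamma$, let $\mathcal{B}_\gamma$ consist of the nonempty sets of the form ${\rm int}(\bigcap_{\beta<\gamma}B_\beta)$, where $B_\beta\in\mathcal{B}_\beta$. Each of these families is disjoint and refines the previous ones. A member of $\mathcal{B}_\gamma$ determines a strictly decreasing $\gamma$-sequence of open sets, so $\mathcal{B}_\gamma$ is eventually empty. Let $\gamma$ be the first ordinal for which $\bigcup\mathcal{B}_\gamma$ is not dense in $O$. It is a limit ordinal. Put $O'=O\setminus\overline{\bigcup\mathcal{B}_\gamma}$.

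Suppose that a nonempty open $W\subseteq O'$ meets just one member $B_\beta$ of $\mathcal{B}_\beta$, for every $\beta<\gamma$. By density, $W\subseteq\overline{B_{\beta+1}}\subseteq B_\beta$ for every $\beta<\gamma$. So $W$ is contained in a member of $\mathcal{B}_\gamma$, contrary to the definition of $O'$. Hence $W$ meets two members of some $\mathcal{B}_\beta$ with $\beta<\gamma$. By density again, it meets two members of $\mathcal{B}_{\beta'}$ for every $\beta'\in[\beta,\gamma)$.

Let $\kappa=\cf(\gamma)$, and let $\langle\gamma_\alpha:\alpha<\kappa\rangle$ be increasing and cofinal in $\gamma$. Choose a nonempty open $U\subseteq O'$ for which the cardinality of
$$
\{(\alpha,B):\alpha<\kappa,\ B\in\mathcal{B}_{\gamma_\alpha},\ B\cap U\neq\emptyset\}
$$
is minimal. The families $\mathcal{A}_\alpha=\{B\cap U:B\in\mathcal{B}_{\gamma_\alpha}\}\setminus\{\emptyset\}$ form a matrix on $U$, and it is homogeneous by minimality.

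\hfill \qedref{matrixexists}

Feeble compactness is used only in the next claim, where it supplies a point at the end of each path.

\begin{claim}
\label{localcoloring} Coloring an open set. \newline
Let $X$ be $\pi$-regular and feebly compact. Suppose that $U\subseteq X$ carries a homogeneous matrix with tree $T$, and let $\theta=\max\{|T|,\cc\}$. \newline
There is $h:U\rightarrow\theta$ which takes all its $\theta$ values on $W\cap\bigcap_{n\in\omega}G_n$, whenever $W\subseteq U$ is a nonempty open set and the sets $G_n$ are open and dense in $X$.
\end{claim}

\par\noindent\emph{Proof}. \newline
Let $c$ be the coloring given by Theorem \ref{treecoloring} for $T$. For $x\in U$, the set $b^x=\{t\in T:x\in A_t\}$ is a downward closed chain. Define $h(x)=c(b^x)$ if $b^x$ is an $\omega$-branch, and $h(x)=0$ otherwise.

Fix $W$, the sets $G_n$ and a color $\xi<\theta$. We build a rich family $Q$, together with nonempty open sets $W_u$ for $u\in Q$, by induction on the length of $u$. Start with $W_\emptyset=W$. Suppose that $u\in Q$ and $W_u$ are given. Choose $\gamma_u<\kappa$ above the levels of the nodes in $u$, such that $W_u$ meets two members of $\mathcal{A}_{\gamma_u}$. Let
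$$
\suc(u)=\{t\in T[W_u]:\lev(t)\geq\gamma_u\}.
$$
This set is wide, by homogeneity and Remark \ref{widetail}. For each $t\in\suc(u)$ use $\pi$-regularity to choose a nonempty open set $W_{u\conc t}$ such that
\begin{equation}
\label{shrink}
\overline{W_{u\conc t}}\subseteq W_u\cap A_t\cap G_{|u|}.
\end{equation}
If $t^*$ is the last node of $u$, then $W_u\subseteq A_{t^*}$, so every member of $\suc(u)$ lies above $t^*$. Thus the sequences in $Q$ are strictly increasing, and $Q$ is rich.

Let $\langle t_n:n\in\omega\rangle$ be a path through $Q$ which generates an $\omega$-branch $b$ with $c(b)=\xi$. Write $u_n=\langle t_m:m<n\rangle$. For each $n$ choose $t'_n\in\suc(u_n)$ on the level of $t_n$ and different from $t_n$. Let $V_n=W_{u_n\conc t'_n}$. Then $V_n\cap A_{t_n}=\emptyset$, whereas $V_m\subseteq W_{u_{n+1}}\subseteq A_{t_n}$ for $m>n$. In particular, the sets $V_n$ are pairwise disjoint.

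By feeble compactness there is a point $x$ each of whose neighborhoods meets infinitely many of the sets $V_n$. For every $n$ we have $x\in\overline{W_{u_{n+1}}}$, and hence $x\in W\cap A_{t_n}\cap G_n$ by (\ref{shrink}). So $x\in W\cap\bigcap_n G_n$ and $b\subseteq b^x$.

If there were a node $t\in b^x\setminus b$, it would lie above every $t_n$. Then $A_t$ would be a neighborhood of $x$ contained in every $A_{t_n}$, and so disjoint from every $V_n$. This is impossible. Therefore $b^x=b$ and $h(x)=\xi$.

\hfill \qedref{localcoloring}

\medskip
\par\noindent\emph{Proof of Theorem \ref{main}}. \newline
Let $\mathcal{U}$ be a maximal family of pairwise disjoint nonempty open sets, each of which carries a homogeneous matrix. By Claim \ref{matrixexists}, its union is dense in $X$. Color each $U\in\mathcal{U}$ as in Claim \ref{localcoloring}, and replace all colors $\geq\cc$ by $0$. Give the color $0$ also to the points outside $\bigcup\mathcal{U}$. Let $\langle X_\xi:\xi<\cc\rangle$ be the color classes.

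Every nonempty open set $W$ meets a member of $\mathcal{U}$. Hence
\begin{equation}
\label{baire}
X_\xi\cap W\cap\bigcap_{n\in\omega}G_n\neq\emptyset
\end{equation}
for every $\xi<\cc$ and all dense open sets $G_n\subseteq X$. In particular, $X_\xi$ is dense. It follows that each dense open subset of $X_\xi$ is the trace of a dense open subset of $X$. So (\ref{baire}) also says that $X_\xi$ is a Baire space.

\hfill \qedref{main}

Theorem \ref{treecoloring} is not tied to topology, and we illustrate this with an application to forcing. It is well known that adding a Cohen subset of $\omega_1$ forces CH. The same turns out to hold for every $\sigma$-closed forcing which adds an $\omega_1$-sequence of ordinals, no matter how large these ordinals are.

\begin{corollary}
\label{forcing} Fresh sequences and the continuum. \newline
Let $\mathbb{P}$ be $\sigma$-closed, let $G\subseteq\mathbb{P}$ be generic, and let $\kappa$ be regular in ${\rm V}$. Suppose that $f\in{\rm V}[G]\setminus{\rm V}$ is a $\kappa$-sequence of ordinals whose proper initial segments belong to ${\rm V}$. Then ${\rm V}[G]$ contains a map from $\kappa$ onto $\cc^{\rm V}$. \newline
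In particular, if ${\rm V}[G]$ has a new $\omega_1$-sequence of ordinals, then it satisfies CH.
\end{corollary}

\par\noindent\emph{Proof}. \newline
No countable sequences of ordinals are added, so $\kappa>\omega$. We work with extensions of a condition in $G$ which forces the assumptions on a name $\dot{f}$. For such a condition $q$, let $T_q$ be the tree of sequences $t$ of length less than $\kappa$ such that some extension of $q$ forces $t\subseteq\dot{f}$. This tree has height $\kappa$ and is extendable. It has two nodes on some level, since $\dot{f}$ is forced to be new. By density there is $p\in G$ such that $|T_q|=|T_p|$ for every extension $q$ of $p$. Let $c\in{\rm V}$ be given by Theorem \ref{treecoloring} for $T_p$.

Fix an extension $q$ of $p$ and a color $\xi<\cc$. We build a rich family $Q$ and conditions $q_u$ for $u\in Q$, starting with $q_\emptyset=q$. Let $\suc(u)$ consist of the nodes of $T_{q_u}$ from some level on. We take this level above the nodes of $u$, and high enough for Remark \ref{widetail} to apply. For $t\in\suc(u)$ let $q_{u\conc t}$ be an extension of $q_u$ which forces $t\subseteq\dot{f}$.

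Take a path through $Q$ which generates an $\omega$-branch $b$ of color $\xi$. The conditions along this path have a common extension, and it forces $b=\{\dot{f}\rest\alpha:\alpha<\otp(b)\}$. By density, the map $\delta\mapsto c(\{f\rest\alpha:\alpha<\delta\})$, defined on $(S^\kappa_\omega)^{\rm V}$, takes every value below $\cc^{\rm V}$. The last assertion follows, since $\mathbb{P}$ adds no reals.

\hfill \qedref{forcing}

\section{Open problems}

Our proof bypasses the principle $\Phi$ of \cite{jss18} and does not decide it. For general Hausdorff spaces the analogous principle may fail, by a theorem of Shelah which uses a supercompact cardinal (see \cite[Section 10]{soukups}). Thus a ZFC proof for $\mathbb{B}(\lambda)$ should make real use of the metric.

\begin{question}
\label{q1} Is it provable in ZFC that $\Phi(\lambda,\cc)$ holds for every $\lambda$?
\end{question}

The descent in Lemma \ref{bigcoding} continues because a set which omits a color is again a copy of the whole space. This feature disappears once the test space has a smaller weight. The following lies between Corollary \ref{bernstein} and Question \ref{q1}:

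\begin{question}
\label{q2} Is there, provably in ZFC, an infinite cardinal $\nu$ such that every $\mathbb{B}(\lambda)$ has a coloring with two colors and no monochromatic copy of $\mathbb{B}(\nu)$?
\end{question}

Finally, Claim \ref{localcoloring} gives more than $\cc$ dense sets when the tree has more than $\cc$ nodes. So large cellularity, which was the obstacle in earlier work, can be an advantage. However, our construction gives no lower bound on the size of a homogeneous matrix in terms of the cellularity.

\begin{question}
\label{q3} Let $X$ be a pseudocompact space in which every nonempty open set contains $\cc^+$ pairwise disjoint nonempty open sets. Is it provable in ZFC that $X$ is $\cc^+$-resolvable?
\end{question}

\end{document}
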